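\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{cases}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{\textit{#1}}\smallskip}

\title[Nonuniqueness of entire graphs]{Nonuniqueness of entire graphs moving by superlinear functions of curvature in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An entire graph in the plane has exactly one evolution by curve shortening flow, however it behaves at infinity. We show that this fails for curves moving with normal velocity $f(\kappa)$, where $f$ is any superlinear function satisfying a two-sided scaling condition. Every continuous graph still has a global evolution, but some smooth graphs have a continuum of them. The result covers all powers $\alpha>1$ of the curvature, as well as smooth nondegenerate laws such as $\kappa\log(e+\kappa^2)$. For the powers, we also prove that the critical growth exponent of the initial value for uniqueness lies between $2+1/\alpha$ and $2+2/(\alpha-1)$.
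\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
The subject of this paper is the Cauchy problem on the whole line, with no condition at infinity, for a graph whose normal velocity is a function of its curvature. For an increasing function $f\in C(\R)$, the problem reads
\begin{numcases}{}
u_t=\sqrt{1+u_x^2}\; f\left(\frac{u_{xx}}{(1+u_x^2)^{3/2}}\right) & in $\R\times(0,\infty)$, \label{eq}\\
u(\cdot,0)=u_0 & in $\R$. \label{initial}
\end{numcases}
The main example is $f(s)=|s|^{\alpha-1}s$, which gives the power curvature flow, or $\alpha$-curve shortening flow,
\begin{equation}\label{power}
u_t=(1+u_x^2)^{\frac{1-3\alpha}{2}}|u_{xx}|^{\alpha-1}u_{xx}.
\end{equation}

The case $\alpha=1$ is completely understood. Ecker and Huisken \cite{EH} proved that every locally Lipschitz entire graph has a global evolution by mean curvature. In one dimension this evolution is unique, with no restriction on the growth of the initial value or of the solution; see Chou and Zhu \cite{CZ}, Chou and Kwong \cite{CK}, Barles, Biton and Ley \cite{BBL}, and Daskalopoulos and Saez \cite{DS}. Thus Tychonoff's example \cite{Ty} for the heat equation has no counterpart for curve shortening in the plane. Very recently, Bajuk \cite{Ba} extended the uniqueness to uniformly proper flows of arbitrary properly embedded, locally Lipschitz curves. Peachey \cite{Pe} had shown that it can fail for flows that are not uniformly proper, and on curved surfaces.

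How much of the Ecker--Huisken theory survives for fully nonlinear flows is a well-known question; see for instance the introduction of \cite{CD}. For powers of the curvature, the available results rest on a sign of the curvature or on uniform control at infinity. Franzen \cite{Fr} obtained long time existence for a class of strictly convex entire graphs, and uniqueness within this class when the gradient is bounded. Maurer \cite{Ma} proved existence for mean convex complete graphs, and Choi, Choi and Daskalopoulos \cite{CCD} described the large time behavior of convex curves in a strip. The level set theory of Ishii and Souganidis \cite{IS} needs no convexity, but it is built for uniformly continuous data. To our knowledge, it has remained open, for every $\alpha>1$, whether an entire graph determines its evolution under \eqref{power}.

There is some reason to expect that it does. Shrinking circles bound any solution locally in terms of the nearby initial values, exactly as for $\alpha=1$, so that large values cannot simply diffuse in from infinity. On the other hand, the uniqueness proofs for curve shortening use the divergence form $u_t=(\arctan u_x)_x$ or the resulting formula for the enclosed area, and neither is available when $f$ is nonlinear.

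We answer the question in the negative. In fact, arbitrarily slow superlinear growth of $f$ destroys uniqueness, even when the equation is nondegenerate and the solutions are smooth.

\subsection{Main results}
Our assumptions on $f$ are the following.
\begin{itemize}
\item[(A1)] $f$ is odd, $f>0$ in $(0,\infty)$, and there exists $m\geq 1$ such that
\[
\lambda f(s)\leq f(\lambda s)\leq \lambda^m f(s)\quad\text{for all $s>0$ and $\lambda\geq 1$.}
\]
\item[(A2)] $f(s)/s\to\infty$ as $s\to\infty$.
\end{itemize}
By (A1), $f$ is an increasing homeomorphism of $\R$. Both conditions hold for $|s|^{\alpha-1}s$ with $\alpha>1$, for $s+s^3$ and for $s\log(e+s^2)$.

By a solution we always mean a viscosity solution in $C(\R\times[0,\infty))$. We call it \emph{regular} if $u_x$, $u_t$ and $u_{xx}$ are locally bounded in $\R\times[0,\infty)$. When $f\in C^\infty(\R)$ and $f'>0$ everywhere, we require in addition that a regular solution be smooth for $t>0$.

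We begin with existence, for which neither convexity nor a growth condition is needed.

\begin{thm}[Existence for arbitrary initial values]\label{thm existence}
Assume (A1). For every $u_0\in C(\R)$ there exists a solution of \eqref{eq}--\eqref{initial}. If $u_0\in C^2(\R)$, then there exists a regular solution.
\end{thm}

The necessary local estimates come from counting intersections with lines and traveling waves, a method that was developed for curvature flows by Angenent \cite{An2}. Our principal result is that the solution need not be unique.

\begin{thm}[Nonuniqueness for superlinear laws]\label{thm nonunique}
Assume (A1) and (A2). There exist $u_\ast\in C^\infty(\R)$ and $T_0>0$ with the following property. For every $u_0\in C(\R)$ such that $u_0-u_\ast$ is bounded, the problem \eqref{eq}--\eqref{initial} has a continuum of solutions. Two of them, $u^+$ and $u^-$, satisfy
\begin{equation}\label{separation}
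\lim_{x\to\infty}u^\pm(x,t)=\pm\infty\quad\text{for all $0<t\leq T_0$.}
\end{equation}
If $u_0\in C^2(\R)$, then all of these solutions can be chosen regular.
\end{thm}

In particular, among the exponents $\alpha\geq1$, the flow \eqref{power} has a unique solution for all smooth initial values only when $\alpha=1$. For $f(s)=s\log(e+s^2)$ we get distinct smooth, embedded, uniformly proper flows from the same smooth curve. Adding dummy variables gives nonuniqueness for entire graphs over $\R^n$ moving with velocity $f(H)$, where $H$ is the mean curvature.

Let us describe the mechanism informally. The graph of $u_\ast$ is a comb whose long thin teeth point alternately up and down. A tooth of half-width $b$ retracts with a speed comparable to $f(1/b)$. We choose the lengths so that the teeth disappear one at a time, from right to left, starting from $x=\infty$ at $t=0$. The part of the curve that they leave behind is attached to an almost vertical wall, which pulls it alternately up and down. We prove that if this part lies above a sufficiently steep line $z=Px$, then it continues to do so while it advances into the comb. The same holds below the line $z=-Px$, and the initial value does not decide between the two possibilities.

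To keep the order of events, a tooth located at $a_j$ must be given enough time to travel a distance comparable to $a_j$. The front therefore arrives from infinity in finite time if
\[
\sum_j b_j=\infty\qquad\text{and}\qquad \sum_j\frac{a_j}{f(1/b_j)}<\infty .
\]
These two conditions are compatible precisely when (A2) holds.

For the power curvature flow, the example can be given polynomial growth. We complement it with a uniqueness theorem, in which nothing is assumed about the solutions at infinity or about the slope of $u_0$.

\begin{thm}[Growth of the initial value]\label{thm growth}
Let $f(s)=|s|^{\alpha-1}s$ with $\alpha>1$. For $\gamma\geq0$, consider the condition
\begin{equation}\label{growth}
|u_0(x)|\leq C(1+|x|)^\gamma\quad\text{for some $C>0$ and all $x\in\R$.}
\end{equation}
\begin{enumerate}
\item[(i)] If $\gamma<2+\frac1\alpha$, then \eqref{eq}--\eqref{initial} has a unique solution for every $u_0\in C(\R)$ satisfying \eqref{growth}.
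\item[(ii)] If $\gamma>2+\frac{2}{\alpha-1}$, then the function $u_\ast$ in Theorem \ref{thm nonunique} can be chosen to satisfy \eqref{growth}.
\end{enumerate}
\end{thm}

The difficulty in (i) is that the linearized equation has a drift as large as $u_t$, which suggests at first that only linear growth is admissible. We remove most of this drift by replacing the coordinate $x$ with the position of the axis of the osculating traveling wave.

Both bounds in Theorem \ref{thm growth} tend to $2$ as $\alpha\to\infty$. We do not determine the critical exponent for fixed $\alpha$, and we do not treat sublinear laws such as \eqref{power} with $\alpha<1$.

\subsection{Organization of the paper}
Section \ref{sec:barrier} recalls the notion of solution and prepares the barriers. Theorem \ref{thm existence} is proved in Section \ref{sec:existence}. In Section \ref{sec:nonunique} we construct the comb and prove Theorem \ref{thm nonunique} and Theorem \ref{thm growth}(ii). Section \ref{sec:unique} contains the proof of Theorem \ref{thm growth}(i).

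\section{Viscosity solutions and barriers}\label{sec:barrier}

We assume (A1) throughout the paper, and write
\[
\la p\ra=\sqrt{1+p^2},\qquad F(p,z)=\la p\ra f\left(z/\la p\ra^{3}\right).
\]

\begin{defi}[Viscosity solutions]
An upper semicontinuous function $u$ is a subsolution of \eqref{eq} if $\phi_t\leq F(\phi_x,\phi_{xx})$ at each local maximum point of $u-\phi$, for all $\phi\in C^2$. We call $u$ a supersolution if $-u$ is a subsolution, and a solution if it has both properties.
\end{defi}

Affine functions of $x$ are solutions. If $u$ is a solution, then so are $-u$ and $u+M$ for $M\in\R$. Since $F$ is continuous, independent of $x$ and increasing in $z$, the following standard result applies; see \cite[Theorem 8.2]{CIL} and its proof.

\begin{thm}[Comparison principle]\label{thm cp}
Let $v$ be a subsolution and $u$ a supersolution in a bounded rectangle, both semicontinuous up to the boundary. If $v\leq u$ on the parabolic boundary, then $v\leq u$ in the rectangle. If instead $u$ and $v$ are periodic in $x$ with the same period, then it suffices to have $v\leq u$ at the initial time.
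\end{thm}

Our basic barriers are traveling waves with infinite slope at both ends. For \eqref{power} they are well known; see \cite{Ur, CCD}, and \cite[Theorem 1.3]{KL} for a more general class of equations. We need the following quantitative form.

\begin{lem}[Traveling waves]\label{lem wave}
For $c>0$, set $\kappa=f^{-1}(c)$ and
\[
B(c)=\int_0^{\pi/2}\frac{\cos\theta}{f^{-1}(c\cos\theta)}\,d\theta .
\]
There exists an even convex function $W_c\in C^2((-B(c),B(c)))$ such that $W_c(0)=0$, $F(W_c',W_c'')=c$, and $W_c'(x)\to\pm\infty$ as $x\to\pm B(c)$. For $0<e\leq B(c)$ we have
\begin{equation}\label{wave bounds}
\frac1\kappa\leq B(c)\leq\frac{\pi}{2\kappa},\qquad W_c'(B(c)-e)\leq\frac1{\kappa e},\qquad W_c(B(c)-e)\leq B(c)\log\frac{B(c)}e .
\end{equation}
Moreover, $B$ is a decreasing bijection of $(0,\infty)$, and its inverse $S$ satisfies
\begin{equation}\label{speed bounds}
f(1/b)\leq S(b)\leq 2^mf(1/b),\qquad \lambda S(b)\leq S(b/\lambda)\leq\lambda^mS(b)
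\end{equation}
for all $b>0$ and $\lambda\geq1$.
\end{lem}

\begin{proof}
With $W_c'=\tan\theta$, the equation becomes $dx/d\theta=\cos\theta/f^{-1}(c\cos\theta)$, and this defines $W_c$. By (A1) we have $\kappa\cos\theta\leq f^{-1}(c\cos\theta)\leq\kappa$, and so
\[
\frac{\cos\theta}{\kappa}\leq\frac{dx}{d\theta}\leq\frac1\kappa .
\]
This gives the bounds for $B(c)$. It also shows that $\pi/2-\theta\geq\kappa e$ at $x=B(c)-e$, whence $\tan\theta\leq1/(\kappa e)$. Integration gives the last bound in \eqref{wave bounds}.

For $y>0$ and $\lambda\geq1$, (A1) implies $\lambda^{1/m}f^{-1}(y)\leq f^{-1}(\lambda y)\leq\lambda f^{-1}(y)$. Therefore $\lambda^{-1}B(c)\leq B(\lambda c)\leq\lambda^{-1/m}B(c)$. The remaining assertions follow from this and from the bounds for $B(c)$.
\end{proof}

A \emph{cap} of speed $c$ over the interval $I=(y-B(c),y+B(c))$ is a function
\[
\Gamma(x,t)=z-W_c(x-y)-ct,\qquad z\in\R .
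\]
Comparison with a cap requires no information on the lateral boundary. The reason is that a function of infinite slope cannot be tested there, which is how the singular Neumann condition is understood in \cite{LL, KL}.

\begin{lem}[Comparison with caps]\label{lem cap}
Let $u$ be a solution and $\Gamma$ a cap over $I$. If $u(\cdot,t_0)\geq\Gamma(\cdot,t_0)$ in $I$, then $u\geq\Gamma$ in $I\times[t_0,\infty)$.
\end{lem}

\begin{proof}
Take a compact interval $I'$ containing $\overline I$ in its interior, a time $T>t_0$, and $M$ such that $u\geq-M$ in $I'\times[t_0,T]$. Extend $\Gamma$ to $\overline I$ by its limits, which may be $-\infty$. Set $v=\max\{\Gamma,-M\}$ for $x\in\overline I$, and $v=-M$ otherwise. Then $v$ is upper semicontinuous, and it is a subsolution away from $\partial I$.

Let $x\in\partial I$. If $\Gamma(x,t)<-M$, then $v$ is constant near $(x,t)$. Otherwise $v(\cdot,t)$ increases with infinite slope from $x$ into $I$, so no $C^2$ function touches $v$ from above at $(x,t)$. Thus $v$ is a subsolution everywhere, and Theorem \ref{thm cp} applies in $I'\times[t_0,T]$.
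\end{proof}

Applying this lemma to $u$ and $-u$, we find that every solution satisfies
\begin{equation}\label{height}
\min_{|y-x|\leq b}u(y,t_0)-S(b)(t-t_0)\leq u(x,t)\leq\max_{|y-x|\leq b}u(y,t_0)+S(b)(t-t_0)
\end{equation}
for all $b>0$ and $t\geq t_0$. The next lemma says that a narrow gap fills quickly.

\begin{lem}[Filling a gap]\label{lem fill}
Let $u$ be a solution, $I$ a compact interval of length at most $2\rho$, and $z_0<z_1$. Assume that $u(\cdot,t_0)\geq z_0$ in $I$ and that $u\geq z_1$ on $\partial I\times[t_0,T]$. Then
\[
u(\cdot,t)\geq z_1-\rho\ \text{ in $I$}\qquad\text{whenever}\quad t_0+\frac{z_1-z_0}{f(1/\rho)}\leq t\leq T .
\]
\end{lem}

\begin{proof}
Write $I=[y-\rho',y+\rho']$ and $k=(z_1-z_0)/(t-t_0)$. Since $k\leq f(1/\rho)\leq f(1/\rho')$, the rising half circle
\[
(x,s)\mapsto z_0+k(s-t_0)-\sqrt{\rho'^2-(x-y)^2}
\]
is a subsolution. It lies below $u$ on the parabolic boundary of $I\times[t_0,t]$, and we apply Theorem \ref{thm cp}.
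\end{proof}

\section{Existence of solutions}\label{sec:existence}

All of our solutions will be limits of periodic ones. In this section we establish the local estimates needed to pass to the limit.

\subsection{Periodic solutions}
By a \emph{regularization} we mean a family $F_\vep\in C^\infty(\R^2)$ that converges to $F$ locally uniformly as $\vep\to0$ and satisfies
\[
\partial_zF_\vep>0,\qquad F_\vep(p,0)=0,\qquad F_\vep(p,\R)=\R,\qquad F_\vep(-p,-z)=-F_\vep(p,z).
\]
One example is obtained by mollifying $f$ with an even kernel. If $f$ is smooth and $f'>0$, we can take $F_\vep=F$. Let $Z_\vep(p,\cdot)$ be the inverse of $F_\vep(p,\cdot)$. By monotonicity, $Z_\vep$ converges locally uniformly to the corresponding inverse of $F$.

For a smooth periodic function $\phi$, the problem
\begin{equation}\label{regularized}
u^\vep_t=F_\vep(u^\vep_x,u^\vep_{xx}),\qquad u^\vep(\cdot,0)=\phi
\end{equation}
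has a smooth periodic solution for all times. Indeed, the maximum principle bounds $u^\vep$, $u^\vep_x$ and $u^\vep_t$ by their initial suprema. Hence $u^\vep_{xx}=Z_\vep(u^\vep_x,u^\vep_t)$ is bounded, and the equation is uniformly parabolic along the solution. The Krylov--Safonov estimate gives H\"older bounds for $u^\vep_x$ and $u^\vep_t$, and thus for $u^\vep_{xx}$. The Schauder estimates then allow us to continue the local solution; see \cite{Li}.

The bounds for $u^\vep$, $u^\vep_x$ and $u^\vep_t$ are uniform for small $\vep$. By stability and Theorem \ref{thm cp}, $u^\vep$ converges locally uniformly to the unique periodic solution of \eqref{eq} with initial value $\phi$, which we denote by $U[\phi]$. For $\phi$ and $\psi$ with the same period,
\begin{equation}\label{contraction}
|U[\phi]-U[\psi]|\leq\max|\phi-\psi| .
\end{equation}

\subsection{Local estimates}
We use Sturm's theorem in the following form; see \cite{An1} and \cite[Chapter 1]{Ga}. Suppose that $D$ is a smooth solution of $D_t=aD_{xx}+bD_x$ in a closed rectangle, with smooth coefficients and $a>0$, and that $D\neq0$ on the lateral sides. Then the number of sign changes of $D(\cdot,t)$ is nonincreasing in $t$.

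\begin{lem}[Gradient estimate]\label{lem gradient}
Let $I=[x_0-1,x_0+1]$. If $|u^\vep|\leq\Lambda/2$ in $I\times[0,t_0]$ and $|\phi'|\leq\Lambda$ in $I$, then $|u^\vep_x(x_0,t_0)|\leq\Lambda$.
\end{lem}

\begin{proof}
By symmetry, it suffices to exclude that $u^\vep_x(x_0,t_0)>k>\Lambda$ for some $k$. In that case $D=u^\vep-u^\vep(x_0,t_0)-k(x-x_0)$ is a difference of two solutions, positive on the left side of $I\times[0,t_0]$ and negative on the right side. It changes sign once at $t=0$ and at least three times at $t=t_0$, contrary to Sturm's theorem.
\end{proof}

Let $H(c)=\sup W_c\in(0,\infty]$ denote the height of the traveling wave.

\begin{lem}[Speed estimate]\label{lem speed}
Given $\Lambda,c>0$, there exists $\vep_0>0$ such that the following holds whenever $\vep<\vep_0$ and $|\phi'|\leq\Lambda$ in $\R$. If $u^\vep_t(x_0,t_0)>c$, then there exists $y\in\R$ with
\[
|y-x_0|\leq2B(c),\qquad u^\vep_t(y,0)\geq c,\qquad ct_0\leq u^\vep(x_0,t_0)-\phi(y)+H(c).
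\]
\end{lem}

\begin{proof}
Take a bounded smooth function $\sigma$ with $\sigma(p)=p$ for $|p|\leq\Lambda$. Let $w$ solve $w''=Z_\vep(\sigma(w'),c)$ with $w(0)=w'(0)=0$. Since $w''$ lies between two positive constants, $w$ is defined on $\R$, is nonnegative and grows quadratically. The interval $I=\{|w'|\leq\Lambda\}$ satisfies
\[
|I|=\int_{-\Lambda}^\Lambda\frac{dp}{Z_\vep(p,c)},\qquad \max_Iw=\max_\pm\int_0^{\pm\Lambda}\frac{p\,dp}{Z_\vep(p,c)} .
\]
As $\vep\to0$, these quantities converge to the corresponding ones for $W_c$. We choose $\vep_0$ so that $|I|<2B(c)$ and $\max_Iw<H(c)$ for $\vep<\vep_0$.

Let $V(x,t)=w(x-x_1)+ct+z$ have the same value and slope as $u^\vep$ at $(x_0,t_0)$. As $|u^\vep_x|\leq\Lambda$, we have $x_0-x_1\in I$, and both $u^\vep$ and $V$ solve $v_t=F_\vep(\sigma(v_x),v_{xx})$. The difference $D=u^\vep-V$ tends to $-\infty$ as $|x|\to\infty$, uniformly for $t\leq t_0$. At $(x_0,t_0)$ we have $D=D_x=0$, and $D_{xx}>0$ because $u^\vep_t>c$ there.

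For small $\eta>0$, the function $D(\cdot,t_0)-\eta$ therefore changes sign at least four times. By Sturm's theorem, so does $D(\cdot,0)-\eta$. Hence $D(\cdot,0)$ has a local minimum point $y$ with $D(y,0)<\eta$. At this point $w'(y-x_1)=\phi'(y)$, so that $y-x_1\in I$, and $\phi''(y)\geq w''(y-x_1)$. This proves the first two assertions. The third follows for small $\eta$ from
\[
\phi(y)<V(y,0)+\eta\leq u^\vep(x_0,t_0)-ct_0+\max_Iw+\eta. \qedhere
\]
\end{proof}

\begin{prop}[Compactness]\label{prop compact}
Let $\phi_k$ be smooth periodic functions whose periods tend to infinity, and assume that $\phi_k\to u_0$ locally uniformly. Then a subsequence of $U[\phi_k]$ converges locally uniformly in $\R\times[0,\infty)$ to a solution of \eqref{eq}--\eqref{initial}. If $(\phi_k)$ is bounded in $C^2$ on each compact interval, then the limit is regular.
\end{prop}

\begin{proof}
By \eqref{height}, the functions $U[\phi_k]$ are locally uniformly bounded. Fix $R,T,\eta>0$. Using a cutoff and a fixed smooth approximation of $u_0$, we find for large $k$ smooth functions $\psi_k$ with the same periods as $\phi_k$, such that $|\psi_k-\phi_k|\leq\eta$ in $\R$ and $\psi_k$ is independent of $k$ in $[-R-1,R+1]$. By Lemma \ref{lem gradient}, the functions $U[\psi_k]$ are uniformly Lipschitz in $x$ on $[-R,R]\times[0,T]$. Since $\eta$ is arbitrary, \eqref{contraction} shows that the $U[\phi_k]$ are locally equicontinuous in $x$. Equicontinuity in $t$ follows from \eqref{height} with small $b$. The first assertion is now a consequence of the Arzel\`a--Ascoli theorem and the stability of viscosity solutions.

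Suppose next that $(\phi_k)$ is locally bounded in $C^2$. Choose $c\geq S(1/2)$ such that $|F(\phi_k',\phi_k'')|\leq c-1$ in $[-R-1,R+1]$ for all $k$. Fix $k$, and let $u^\vep$ solve \eqref{regularized} with $\phi=\phi_k$. For small $\vep$, Lemma \ref{lem speed}, applied to $\pm u^\vep$, gives $|u^\vep_t|\leq c$ in $[-R,R]\times[0,T]$. Lemma \ref{lem gradient} bounds $u^\vep_x$ there, and the equation then bounds $u^\vep_{xx}$. These bounds do not depend on $k$, so they pass to the limit. If $f$ is smooth and $f'>0$, we take $F_\vep=F$. The interior Krylov--Safonov and Schauder estimates then bound all derivatives locally for $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm existence}]
Mollify $u_0$ at scale $1/k$, cut the result off outside $[-k,k]$, and extend it periodically. Proposition \ref{prop compact} applies to the resulting sequence.
\end{proof}

\section{Nonuniqueness of solutions}\label{sec:nonunique}

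\subsection{Construction of the initial value}
Given a sequence $(b_j)_{j\geq1}$ in $(0,1/8]$, we set
\[
a_1=1,\qquad a_{j+1}=a_j+2b_j,\qquad c_j=S(b_j).
\]
We call the sequence \emph{admissible} if
\begin{equation}\label{admissible}
\frac{b_j}2\leq b_{j+1}\leq b_j,\qquad a_j\to\infty,\qquad\sum_{j}\frac{a_j}{c_j}<\infty .
\end{equation}
In this case $c_j\to\infty$ and $b_j\to0$. The following lemma is the only place where (A2) is used.

\begin{lem}[Choice of widths]\label{lem widths}
Under (A1) and (A2), there exists an admissible sequence.
\end{lem}

\begin{proof}
By \eqref{speed bounds} and (A2), we have $bS(b)\geq S(1)$ for $b\leq1$, and $bS(b)\to\infty$ as $b\to0$. Choose integers $3\leq n_1<n_2<\cdots$ such that $2^{-n_k}S(2^{-n_k})\geq k^3$. List the numbers $2^{-n}$, $n\geq3$, in decreasing order, repeating $2^{-n}$ exactly $2^n$ times if $n$ is one of the $n_k$, and taking it once otherwise. Each repeated block increases $a_j$ by $2$, so $a_j\to\infty$. The $k$-th repeated block contributes at most $(2k+2)/k^3$ to $\sum a_j/c_j$. A single term $2^{-n}$ contributes at most $(2n+2)2^{-n}/S(1)$.
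\end{proof}

Fix an admissible sequence and the constants
\begin{equation}\label{constants}
A=2^{m+6},\qquad P=4^{m+2}A,\qquad K=48^{m+1}P .
\end{equation}
We define the times
\[
\tau_j=\frac{Ka_j}{c_j},\qquad t_j=\sum_{i\geq j}\tau_i,\qquad s_j=t_j-\frac{\tau_j}2,\qquad s_j'=t_j-\frac{\tau_j}4 .
\]
They tend to $0$ and are ordered as $s_j<s_j'<t_j<t_{j-1}<s_{j-2}$. By \eqref{speed bounds} and \eqref{admissible} we have $\tau_j/2\leq\tau_{j-1}\leq2^m\tau_j$. Consequently,
\begin{equation}\label{time gaps}
s_{j-2}-s_j'\leq2\cdot4^m\tau_j,\qquad s_{j-2}-t_{j-1}=\frac{\tau_{j-2}}2\geq\frac{\tau_j}8 .
\end{equation}

Let $e_j=b_j^{m+2}$. We take $u_\ast\in C^\infty(\R)$ such that
\begin{equation}\label{comb}
u_\ast=(-1)^jc_jt_j\quad\text{in $[a_j+e_j,\ a_{j+1}-e_j]$ for all $j\geq1$,}
\end{equation}
$u_\ast$ is monotone between consecutive intervals of this form, and $u_\ast$ is constant to the left of the first one. The $j$-th tooth is thus designed to reach the level $0$ at time $t_j$. To make this precise, put
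\[
x_j=a_j+2e_j,\qquad I_j=[x_j,\ a_{j+1}-2e_j],\qquad I_j'=[a_j-3e_{j-1},\ a_{j+1}+3e_{j-1}].
\]
In the rest of this section, the meaning of ``large $j$'' depends only on $f$ and on the sequence $(b_j)$.

\begin{lem}[Motion of the teeth]\label{lem teeth}
Let $j$ be large, and let $u$ be a solution with $u(\cdot,0)\geq u_\ast$ in $[a_{j-1},a_{j+2}]$.
\begin{enumerate}
\item[(i)] If $j$ is even, then $u(x,t)\geq c_j(t_j-t)-1$ in $I_j\times[0,t_1]$.
\item[(ii)] If $j$ is odd and $u\geq0$ on $\partial I_j'\times[0,t_j]$, then $u(\cdot,t_j)\geq-1$ in $I_j'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c'=S(b_j-e_j)$ and $c''=S(b_j+4e_{j-1})$, so that $c''<c_j<c'$. Since $c_j\leq S(1)b_j^{-m}$, \eqref{speed bounds} gives
\[
c'-c''\leq Cc_je_j/b_j\leq Cb_j\to0 .
\]
By \eqref{wave bounds}, both $W_{c'}(b_j-2e_j)$ and $W_{c''}(b_j+3e_{j-1})$ are at most $Cb_j\log(1/b_j)$, which also tends to $0$.

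For (i), we apply Lemma \ref{lem cap} to the cap $c_jt_j-W_{c'}(x-a_j-b_j)-c't$. For (ii), consider the solution
\[
v(x,t)=W_{c''}(x-a_j-b_j)-W_{c''}(b_j+3e_{j-1})+c''t-c_jt_j
\]
in $I_j'\times[0,t_j]$. We have $v(\cdot,0)\leq-c_jt_j\leq u_\ast$ in $I_j'$, and $v\leq0$ on the lateral sides. Hence $u(\cdot,t_j)\geq v(\cdot,t_j)\geq-1$ for large $j$.
\end{proof}

\subsection{Propagation through the comb}
The following proposition is the core of the construction. It shows that raising the initial value near $a_J$ has a large effect on a fixed region, however large $J$ is. We write
\[
\ell(x)=Px,\qquad M_J=\ell(a_J+1)+S(1)t_1 .
\]

\begin{prop}[Propagation of a lower bound]\label{prop main}
There exists $j_0$ with the following property. Let $J\geq j_0$ be even, let $X=a_J+1$, and let $u$ be a solution such that
\[
u(\cdot,0)\geq u_\ast\ \text{ in $[0,X]$},\qquad u(\cdot,0)\geq M_J\ \text{ in $[a_J-1,a_J+2]$.}
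\]
Then, for every even $j$ with $j_0\leq j\leq J$,
\begin{equation}\label{main bound}
u\geq\ell\quad\text{in $[a_j+1,X]\times[s_j,s_{j-2}]$.}
\end{equation}
The same statement holds with $-u_\ast$ in place of $u_\ast$ and odd indices in place of even ones.
\end{prop}

\begin{proof}
The two statements have the same proof, and we treat the first. By \eqref{height} with $b=1$,
\begin{equation}\label{right end}
u\geq\ell\quad\text{in $[a_J,X]\times[0,t_1]$.}
\end{equation}
In particular, the inequality
\begin{equation}\label{induction}
u(\cdot,s_j)\geq\ell\quad\text{in $[x_j,X]$}
\end{equation}
holds for $j=J$. We assume \eqref{induction} for a large even $j\leq J$, and prove both \eqref{main bound} and \eqref{induction} with $j-2$ in place of $j$. The proposition then follows by downward induction.

Define a length $r=r_j>0$ by
\begin{equation}\label{def r}
\frac{Pr}{f(1/r)}=\frac{\tau_j}{A}.
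\end{equation}
We claim that, as $j\to\infty$,
\begin{equation}\label{scales}
r\to0,\qquad \frac{b_j}r\to0,\qquad\frac{r\log(1/e_j)}{a_j}\to0 .
\end{equation}
The first limit holds because $\tau_j\to0$. For each fixed $\lambda\geq1$ we have
\[
\frac{\lambda b_j}{f(1/(\lambda b_j))}\leq \frac{2^m\lambda^{m+1}b_j}{c_j}=o(\tau_j),
\]
so that $r>\lambda b_j$ for large $j$. Finally, $r^{m+1}\leq C\tau_j\leq Ca_jb_j$ by (A1) and \eqref{speed bounds}, and this gives the third limit.

Since $c_i(t_i-s_i')=Ka_i/4$, Lemma \ref{lem teeth}(i) yields
\begin{equation}\label{walls}
u\geq\ell(a_i+2)\geq\ell(a_j+1)\quad\text{in $I_i\times[0,s_i']$, for $i=j$ and $i=j-2$.}
\end{equation}

\step{Step 1. The tooth $j$ fills the corner to its right}

By \eqref{right end}, \eqref{induction}, \eqref{walls} and comparison with the stationary solution $\ell$,
\begin{equation}\label{line 1}
u\geq\ell\quad\text{in $[x_j,X]\times[s_j,s_j']$.}
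\end{equation}
We apply Lemma \ref{lem fill} in $[x_j,x_j+2r]$, starting at time $s_j$, with $\rho=r$, $z_0=\ell(x_j)$ and $z_1=\ell(x_j+2r)$. The time required is
\[
\frac{2Pr}{f(1/r)}=\frac{2\tau_j}A\leq s_j'-s_j .
\]
As $z_1-r\geq\ell(x_j+3r/2)$, we obtain
\begin{equation}\label{corner}
u(\cdot,s_j')\geq\max\{\ell,\ \ell(x_j+3r/2)\}\quad\text{in $[x_j,X]$.}
\end{equation}

\step{Step 2. A slow cap protects the line}

Let $c=f(2/(Pr))$, so that $Pr/2\leq B(c)\leq Pr$. Let $\Gamma$ be the cap of speed $c$ over $(x_j,x_j+2B(c))\subset[x_j,X]$ that satisfies
\[
\Gamma(x_j+3r/2,s_j')=\ell(x_j+3r/2).
\]
It is increasing in $x$ on $(x_j,x_j+3r/2]$. By \eqref{wave bounds},
\begin{equation}\label{cap slope}
\Gamma_x(x_j+e,t)\leq\frac{Pr}{2e}\quad\text{for $0<e<2B(c)$.}
\end{equation}
In particular, $\Gamma_x\leq P/2$ to the right of $x_j+r$. It follows that $\Gamma(\cdot,s_j')$ lies below the right hand side of \eqref{corner}, and that
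\[
\Gamma(x_j+r,s_j')\geq\ell(x_j+r)+\frac{Pr}4 .
\]
By (A1), \eqref{constants}, \eqref{time gaps} and \eqref{def r}, the distance by which the cap descends up to time $s_{j-2}$ is
\[
c\,(s_{j-2}-s_j')\leq\frac2Pf(1/r)\cdot2\cdot4^m\tau_j=4^{m+1}Ar=\frac{Pr}4 .
\]
Lemma \ref{lem cap} and \eqref{cap slope} therefore give
\begin{equation}\label{shoulder}
u(x_j+e,t)\geq\zeta(e):=\ell(x_j+r)-\frac{Pr}2\log\frac re\quad\text{for $0<e\leq r$, $\ s_j'\leq t\leq s_{j-2}$.}
\end{equation}
Taking $e=r$ and comparing with $\ell$ again, we get
\begin{equation}\label{line 2}
u\geq\ell\quad\text{in $[x_j+r,X]\times[s_j',s_{j-2}]$.}
\end{equation}
Together with \eqref{line 1}, this proves \eqref{main bound}.

\step{Step 3. The tooth $j-1$ arrives on time}

By \eqref{scales}, we have $\zeta(e)\geq\zeta(e_j)\geq0$ for $e_j\leq e\leq r$. The left endpoint of $I_{j-1}'$ belongs to $I_{j-2}$, and its right endpoint $a_j+3e_{j-2}$ belongs to $I_j\cap[x_j+e_j,x_j+r]$. Hence \eqref{walls} and \eqref{shoulder} show that $u\geq0$ on $\partial I_{j-1}'\times[0,t_{j-1}]$, and Lemma \ref{lem teeth}(ii) applies. Combining its conclusion with \eqref{walls}, \eqref{shoulder} and \eqref{line 2}, we find
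\begin{equation}\label{arrival}
u(\cdot,t_{j-1})\geq-1\quad\text{in $[x_{j-2},X]$.}
\end{equation}

\step{Step 4. The remaining gap is filled}

The distance $d=x_j-x_{j-2}$ lies between $b_j$ and $12b_j$. By \eqref{scales}, there is an integer $N\geq0$ such that $\rho_0=2^{-N}r\in[d,2d)$. For $0\leq k\leq N+1$, set
\[
\rho_k=2^k\rho_0,\qquad E_k=[x_{j-2},\ x_j+\rho_k],\qquad
z_k=\begin{cases}\zeta(\rho_k)&\text{if $k\leq N$,}\\ \ell(x_j+2r)&\text{if $k=N+1$.}\end{cases}
\]
The length of $E_k$ is at most $2\rho_k$. During the time interval $[t_{j-1},s_{j-2}]$, we have $u\geq z_k$ at $x_{j-2}$ by \eqref{walls}, and $u\geq z_k$ in $[x_j+\rho_k,X]$ by \eqref{shoulder} and \eqref{line 2}. We apply Lemma \ref{lem fill} successively in $E_0,\dots,E_{N+1}$ to obtain $u\geq z_k-\rho_k$ in $E_k$. Let us check that there is enough time.

In $E_0$ we start from \eqref{arrival}. We have $z_0+1\leq3Pa_j$ and
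\[
f(1/\rho_0)\geq24^{-m}f(1/b_j)\geq48^{-m}c_j .
\]
The time required is thus at most $3\cdot48^mPa_j/c_j=\tau_j/16$. For $k\geq1$, the preceding application leaves us with $u\geq z_{k-1}-\rho_{k-1}$ in all of $E_k$, and $z_k-z_{k-1}+\rho_{k-1}\leq2Pr$. By (A1), the total time required for these applications is at most
\[
\sum_{k=1}^{N+1}\frac{2Pr}{f(1/\rho_k)}\leq\frac{2Pr}{f(1/r)}\left(\sum_{k=1}^N\frac{\rho_k}r+2^m\right)\leq\frac{2^{m+2}\tau_j}A=\frac{\tau_j}{16}.
\]
In view of \eqref{time gaps}, the process is complete by time $s_{j-2}$. Hence
\[
u(\cdot,s_{j-2})\geq\ell(x_j+2r)-2r\geq\ell(x_j+r)\quad\text{in $[x_{j-2},x_j+2r]$.}
\]
This and \eqref{line 2} give \eqref{induction} for $j-2$.
\end{proof}

\subsection{A continuum of solutions}

\begin{proof}[Proof of Theorem \ref{thm nonunique}]
Let $u_\ast$ be given by \eqref{comb} for any admissible sequence, and suppose that $|u_0-u_\ast|\leq M-1$. Take smooth functions $\psi_k$ that converge to $u_0$ locally uniformly and satisfy $|\psi_k-u_0|\leq1$ in $[0,a_{2k}+3]$. If $u_0\in C^2(\R)$, we take them locally bounded in $C^2$. Next choose smooth functions $\phi_k^\pm$ with a common period larger than $k$, such that
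\[
\begin{aligned}
&\phi_k^\pm=\psi_k&&\text{in $[-k,\ a_{2k}-2]$,}\\
&\phi_k^-\leq\psi_k\leq\phi_k^+&&\text{in $[0,\ a_{2k}+3]$,}\\
&\pm\phi_k^\pm\geq M_{2k+1}&&\text{in $[a_{2k}-1,\ a_{2k}+3]$.}
\end{aligned}
\]
Since $a_{2k}\to\infty$, Proposition \ref{prop compact} shows that, along a subsequence, $U[\phi_k^\pm]$ converge to solutions $u^\pm$ with the same initial value $u_0$.

We apply Proposition \ref{prop main} to $M+U[\phi_k^+]$ with $J=2k$, and its odd version to $M-U[\phi_k^-]$ with $J=2k+1$. Letting $k\to\infty$, we obtain
\[
\pm u^\pm(x,t)\geq Px-M\quad\text{for $x\geq a_j+1$ and $s_j\leq t\leq s_{j-2}$,}
\]
where $j\geq j_0$ is even for $u^+$ and odd for $u^-$. For either parity, these time intervals cover $(0,T_0]$ with $T_0=s_{j_0}$. This proves \eqref{separation}.

Fix a point $(\bar x,\bar t)$ at which $u^-<u^+$, and let $z$ lie strictly between the two values. By \eqref{contraction} and the intermediate value theorem, for large $k$ in our subsequence there is a convex combination $\phi_k$ of $\phi_k^-$ and $\phi_k^+$ with $U[\phi_k](\bar x,\bar t)=z$. Proposition \ref{prop compact} then gives a solution of \eqref{eq}--\eqref{initial} whose value at $(\bar x,\bar t)$ is $z$. The same proposition shows that all of these solutions are regular if $u_0\in C^2(\R)$.
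\end{proof}

\begin{proof}[Proof of Theorem \ref{thm growth}(ii)]
Here $S(b)=S(1)b^{-\alpha}$. Take $b_j=j^{-\nu}/8$ with $2/(\alpha+1)<\nu<1$. Then $a_j$ is comparable to $j^{1-\nu}$, and $a_j/c_j$ is comparable to $j^{1-\nu-\alpha\nu}$. The sequence is therefore admissible, and
\[
c_jt_j\leq Cj^{\alpha\nu}j^{2-\nu-\alpha\nu}\leq Ca_j^{\frac{2-\nu}{1-\nu}} .
\]
Thus $u_\ast$ satisfies \eqref{growth} with the exponent $(2-\nu)/(1-\nu)$. This exponent tends to $2+2/(\alpha-1)$ as $\nu\to2/(\alpha+1)$.
\end{proof}

\section{Uniqueness under a growth condition}\label{sec:unique}

In this section $f(s)=|s|^{\alpha-1}s$ with $\alpha>1$, and $C$ denotes constants that depend only on $\alpha$. Set
\[
\mu=\frac1\alpha,\qquad g(p)=\la p\ra^{\mu-3},\qquad G(p)=\int_0^pg(s)\,ds .
\]
Then $g\leq1$, and both $G$ and $g'/g$ are bounded. As in \cite{KL}, we invert $f$ and write \eqref{power} in the form $f^{-1}(u_t)=G(u_x)_x$. This form is preserved by the regularization
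\[
F_\vep(p,z)=\beta_\vep^{-1}(g(p)z),\qquad\beta_\vep(q)=q\,(\vep^2+q^2)^{\frac{\mu-1}2},\qquad 0<\vep\leq1 .
\]
The regularized equation and its linearization are
\begin{equation}\label{beta eq}
\beta_\vep(u_t)=G(u_x)_x,\qquad\qquad \mathcal L\varphi:=\varphi_t-\frac{(g(u_x)\varphi_x)_x}{\beta_\vep'(u_t)}=0 .
\end{equation}
We note that
\begin{equation}\label{beta prime}
\beta_\vep'(q)\geq\mu(\vep^2+q^2)^{\frac{\mu-1}2}\geq\mu\la q\ra^{\mu-1}.
\end{equation}

On a traveling wave, the quantity $x-G(u_x)/\beta_\vep(u_t)$ is constant and gives the position of the axis. We use it to build a substitute for the distance function.

\begin{lem}[Corrected distance function]\label{lem distance}
Let $u$ be a smooth solution of the first equation in \eqref{beta eq}. For any $x_0\in\R$ and $L\geq1$, there exists a smooth function $\Psi(x,t)$ such that
\[
\mathcal L\Psi\geq-CL,\qquad\big|\Psi-|x-x_0|\big|\leq CL^{-\mu}\left(1+\frac{|u_t|}L\right).
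\]
\end{lem}

\begin{proof}
The function $L^\mu u(x_0+L^{-\mu}x,L^{-\mu-1}t)$ solves the same equation with $\vep/L$ in place of $\vep$. Rescaling $\Psi$ in the same way, we may assume that $L=1$ and $x_0=0$.

Write $p=u_x$, $q=u_t$, $\beta=\beta_\vep(q)$ and $a=g/\beta'$. By \eqref{beta prime},
\[
0<a\leq\alpha\la q\ra^{1-\mu},\qquad|\beta/\beta'|\leq\alpha|q| .
\]
Differentiating the equation gives $\mathcal Lp=\mathcal Lq=0$. Hence, for any smooth function $\Theta$,
\begin{equation}\label{chain}
\mathcal L\,\Theta(p,q)=-a\left(\Theta_{pp}\,p_x^2+2\Theta_{pq}\,p_xq_x+\Theta_{qq}\,q_x^2\right).
\end{equation}
Fix a smooth function $\chi:\R\to[0,1]$ with $\chi(q)=0$ for $|q|\leq1$ and $\chi(q)=1$ for $|q|\geq2$. The function $\eta=\chi/\beta_\vep$ satisfies $|\eta^{(k)}(q)|\leq C\la q\ra^{-\mu-k}$ for $k=0,1,2$. Set
\[
Y=x-G(p)\eta(q).
\]
Using $gp_x=\beta$, $\mathcal Lx=-g'p_x/\beta'$ and \eqref{chain}, we compute
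\[
Y_x=1-\chi-G\eta'q_x,\qquad
\mathcal LY=-(1-\chi)\frac{g'}g\frac\beta{\beta'}+a\left(2\beta\eta'q_x+G\eta''q_x^2\right).
\]
Both $a$ and $\beta/\beta'$ are bounded where $\chi\neq1$. Moreover,
\[
a|\beta\eta'q_x|\leq Ca\la q\ra^{-1}|q_x|\leq Ca\la q\ra^{\mu-1}+Ca\la q\ra^{-1-\mu}q_x^2\leq C+Ca\la q\ra^{-1-\mu}q_x^2 .
\]
It follows that, for some $C_1$ depending only on $\alpha$,
\[
\mathcal L\la Y\ra\geq-|\mathcal LY|-aY_x^2\geq-C_1-C_1a\la q\ra^{-1-\mu}q_x^2 .
\]
Define $\Sigma$ by $\Sigma''(q)=\la q\ra^{-1-\mu}$ and $\Sigma(0)=\Sigma'(0)=0$. Since $\Sigma''$ is integrable, $0\leq\Sigma(q)\leq C|q|$. By \eqref{chain}, the function $\Psi=\la Y\ra-C_1\Sigma(q)$ satisfies $\mathcal L\Psi\geq-C_1$. As $|Y-x|\leq C$, it also satisfies the second inequality.
\end{proof}

\begin{lem}[Decay for the linearized equation]\label{lem decay}
Let $T\geq1$ and $h\geq T^2$. Let $u$ be as in Lemma \ref{lem distance}, and assume that $t|u_t|\leq6h$ in $\R\times[0,T]$. Suppose that $\mathcal L\varphi=0$ and $\varphi\leq1$ in $\R\times[0,T]$, and that $\varphi(\cdot,0)\leq0$ in $[-R,R]$. Then
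\[
\varphi(0,t)\leq2^{1-R/d}\quad\text{for $0\leq t\leq T$,}\qquad\text{where } d=C_0(hT^\mu)^{\frac1{2+\mu}}
\]
and $C_0$ depends only on $\alpha$.
\end{lem}

\begin{proof}
It suffices to prove that
\begin{equation}\label{halving}
\varphi(x_0,t)\leq\frac12\max_{I\times[0,T]}\varphi_+\quad\text{whenever $I=[x_0-d,x_0+d]\subset[-R,R]$,}
\end{equation}
since this inequality can be iterated $\lfloor R/d\rfloor$ times. We may assume that the maximum is positive and, multiplying $\varphi$ by a constant, that it equals $d$. The function
\[
E(t)=\max_{x\in I}\left(\varphi(x,t)-|x-x_0|\right)_+
\]
is continuous, and $E(0)=0$.

Fix $t\in(0,T]$ and take $L=(h/t^2)^{1/(2+\mu)}$. Then $1\leq L\leq h/t$ and $L^{-\mu-1}h/t=Lt$. Since $|u_t|\leq12h/t$ during $[t/2,t]$, the function $\Psi$ from Lemma \ref{lem distance} satisfies
\[
\mathcal L\Psi\geq-CL,\qquad\big|\Psi-|x-x_0|\big|\leq CLt\qquad\text{in $I\times[t/2,t]$.}
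\]
Consequently,
\[
(x,s)\mapsto\Psi(x,s)+CL(s-t/2)+CLt+E(t/2)
\]
is a supersolution of the linearized equation and is at least $|x-x_0|+E(t/2)$. It therefore dominates $\varphi$ on the parabolic boundary of $I\times[t/2,t]$. The maximum principle gives
\[
E(t)\leq E(t/2)+3CLt=E(t/2)+3C(ht^\mu)^{\frac1{2+\mu}} .
\]
Summing over the times $2^{-k}t$, we obtain $E(t)\leq d/2$ for a suitable $C_0$. This proves \eqref{halving}.
\end{proof}

We finally connect two approximate solutions by a one-parameter family and differentiate along it. This familiar device is also used in \cite{Ba} for curve shortening.

\begin{proof}[Proof of Theorem \ref{thm growth}(i)]
Existence follows from Theorem \ref{thm existence}. Let $u$ and $v$ be two solutions, and fix $T\geq1$. Since \eqref{growth} is invariant under translations, it is enough to show that $u(0,t)=v(0,t)$ for $t\leq T$.

Because $\alpha>1$, the traveling waves have finite height:
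\[
H(c)=\int_0^{\pi/2}\frac{\sin\theta}{(c\cos\theta)^\mu}\,d\theta=\frac{c^{-\mu}}{1-\mu}.
\]
For $R\geq1$, set
\[
h=\max_{|x|\leq R+3}|u_0|+2S(1)T+T^2+H(1).
\]
Choose smooth functions $-h\leq\phi^-\leq\phi^+\leq h$ with a common period, such that
\[
\begin{aligned}
&\phi^-\leq u_0\leq\phi^+&&\text{for $|x|\leq R+3$,}\\
&\phi^+-\phi^-\leq1/R&&\text{for $|x|\leq R$,}\\
&\phi^\pm=\pm h&&\text{for $R+1\leq|x|\leq R+3$.}
\end{aligned}
\]
By \eqref{height} with $b=1$, both $u$ and $v$ lie between $U[\phi^-]$ and $U[\phi^+]$ at $x=\pm(R+2)$ for $t\leq T$. Theorem \ref{thm cp} then yields
\begin{equation}\label{sandwich}
|u-v|\leq U[\phi^+]-U[\phi^-]\quad\text{in $[-R-2,R+2]\times[0,T]$.}
\end{equation}

For $\lambda\in[0,1]$, let $u^{\vep,\lambda}$ solve \eqref{regularized} with initial value $(1-\lambda)\phi^-+\lambda\phi^+$. Then $|u^{\vep,\lambda}|\leq h$. We claim that, for small $\vep$ and all $\lambda$,
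\begin{equation}\label{smoothing}
t\,|u^{\vep,\lambda}_t|\leq6h\quad\text{in $\R\times[0,T]$.}
\end{equation}
This is clear at points where $|u^{\vep,\lambda}_t|\leq1$. At any other point, choose an integer $k\geq0$ with $2^k<|u^{\vep,\lambda}_t|\leq2^{k+1}$. For fixed $R$, the first derivatives of $u^{\vep,\lambda}$ are bounded uniformly in $\vep$ and $\lambda$. Hence only finitely many $k$ occur, and a single $\vep_0$ in Lemma \ref{lem speed} serves for all the speeds $c=2^k$ and all $\lambda$. That lemma, applied to $\pm u^{\vep,\lambda}$, gives $2^kt\leq2h+H(1)\leq3h$, which proves \eqref{smoothing}.

Smooth solutions of \eqref{regularized} depend smoothly on their initial values. The derivative $w=\partial_\lambda u^{\vep,\lambda}$ solves the equation linearized at $u^{\vep,\lambda}$, with $w(\cdot,0)=\phi^+-\phi^-$. In particular, $w\leq2h$. Applying Lemma \ref{lem decay} to $\varphi=(w-1/R)/(2h)$, we get
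\[
w(0,t)\leq\frac1R+4h\,2^{-R/d}.
\]
We integrate in $\lambda$, let $\vep\to0$ and use \eqref{sandwich} to obtain
\[
|u(0,t)-v(0,t)|\leq\frac1R+4h\,2^{-R/d}\quad\text{for $0\leq t\leq T$.}
\]
By \eqref{growth}, we have $h=O(R^\gamma)$ and $d=O(R^{\gamma/(2+\mu)})$ as $R\to\infty$. Since $\gamma<2+\mu$, the right hand side tends to $0$.
\end{proof}

\end{document}
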